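# A short proof of Feler's theorem on generic point configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feler proved that every strictly equivariant holomorphic self-map of the space of $n$ points in general position in $\mathbb{CP}^m$ or $\mathbb C^m$ is a relabelling followed by a varying projective transformation, provided $m\ge2$, $n\ge m+3$ and $n\ne2m+2$. We give a short elementary proof, based on a characterization of cross ratios by their behaviour under three transpositions. In a separate final section we answer two questions that Feler left open: the theorem also holds for $n=2m+2$, and for $\mathbb C^m$ the projective transformation is always affine.

## 1. Introduction

Throughout, $m\ge2$, $n\ge m+3$ and $G=\mathrm{PGL}_{m+1}(\mathbb C)=\mathrm{PSL}_{m+1}(\mathbb C)$. For $X=\mathbb C^m$ or $\mathbb{CP}^m$, let $\mathcal E(X)$ be the space of $q=(q_1,\dots,q_n)\in X^n$ with no $m+1$ of the $q_i$ on a hyperplane. Write $E=\mathcal E(\mathbb C^m)$ and $P=\mathcal E(\mathbb{CP}^m)$, so that $E$ is open and dense in $P$.

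The symmetric group $S_n$ acts by $(\theta q)_i=q_{\theta^{-1}(i)}$, and this commutes with the diagonal action of $G$ on $P$. A self-map $f$ of $\mathcal E(X)$ is *strictly equivariant* if there is $\alpha\in\operatorname{Aut}S_n$ with $f(\theta q)=\alpha(\theta)f(q)$ for all $\theta$ and $q$.

**Theorem A** (Feler [F, Theorem 1.4]). *Let $n\ne2m+2$, and let $f:\mathcal E(X)\to\mathcal E(X)$ be holomorphic and strictly equivariant. There are $\sigma\in S_n$ and an $S_n$-invariant holomorphic map $\tau:\mathcal E(X)\to G$ such that*
$$f(q)=\sigma\,\tau(q)\,q\qquad\text{for all }q\in\mathcal E(X).$$

In Feler's terminology, $f$ is *tame* when $X=\mathbb{CP}^m$ and *quasitame* when $X=\mathbb C^m$.

**Previous work.** Feler's proof, the only one I know, extends Lin's method [L] for $m=1$. For later work on configurations of points on curves, see [CS, DHMS]. The proof has two long parts.

- The first [F, §3] classifies all nonconstant holomorphic functions $\mathcal E(X)\to\mathbb C\setminus\{0,1\}$. It solves a three-term equation in products of determinants by induction on $m$.
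- The second [F, §4] makes these functions into a simplicial complex. It finds the orbits and stabilizers of simplices and analyses the simplicial map induced by $f$.

**What is new.** Sections 2 and 3 prove Theorem A without either part. From Lin and Feler we keep the idea of pulling back a cross ratio and applying Picard's theorem. The new point is to use equivariance immediately afterwards, so that no general classification is needed. Two transpositions force the pullback to be a product of powers of cross ratios. A third makes the exponents nonnegative. Evaluation at a single configuration shows that they sum to $1$.

No result of [F] is used. Beyond linear algebra, we need only Picard's theorems, irreducibility of the determinant, the description of $\operatorname{Aut}S_n$, and the fact that meridians generate the first homology of a hypersurface complement in affine space.

The proof also shows why $n=2m+2$ is special: Gale duality appears as a second possibility. Section 4, which is not needed for Theorem A, excludes it and answers both questions in [F, Remark 1.7]. To my knowledge the following is new.

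**Theorem B.** *Theorem A also holds for $n=2m+2$. Moreover, for $X=\mathbb C^m$ and every $n\ge m+3$, the map $\tau$ takes values in the affine group.*

## 2. Three classical facts about cross ratios

For $q\in P$, lift each $q_i$ to $v_i\in\mathbb C^{m+1}$, and write $[i_0\dots i_m]=\det(v_{i_0},\dots,v_{i_m})$. On $E$ we use the lifts $\hat q_i=(1,q_i)$. For a set $J$ of $m-1$ indices and four further distinct indices $i,j,r,s$, the *cross ratio*
$$\lambda(J;i,j,r,s)=\frac{[Jir]\,[Jjs]}{[Jis]\,[Jjr]}$$
does not depend on the lifts or on the order of $J$. It is a $G$-invariant holomorphic function on $P$. The group $S_n$ permutes the cross ratios transitively. For $J\subset\{5,\dots,n\}$ put $\lambda_J=\lambda(J;1,2,3,4)$.

**(a) Symmetries.** The Plücker relation $[J12][J34]-[J13][J24]+[J14][J23]=0$ gives
$$1-\lambda_J=\frac{[J12]\,[J34]}{[J14]\,[J32]}.\tag{1}$$
Hence $u=\lambda_J$ omits the values $0$ and $1$, and satisfies
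$$u\circ(12)=u\circ(34)=1/u,\qquad u\circ(23)=1-u.\tag{2}$$

**(b) Cross ratios determine the $G$-orbit.** The points $q_1,\dots,q_{m+2}$ form a projective frame. So a unique $\gamma(q)\in G$ sends them, in order, to the coordinate points and $(1:\dots:1)$. It is holomorphic in $q$ by Cramer's rule, and uniqueness shows that $G$ acts freely on $P$.

If $s>m+2$ and $\gamma(q)q_s=(x_1:\dots:x_{m+1})$, then for distinct $i,j\le m+1$,
$$\lambda(\{1,\dots,m+1\}\setminus\{i,j\};\,i,j,m+2,s)(q)=x_i/x_j .$$
Thus the cross ratios of $q$ determine $\gamma(q)q$.

**(c) The moment curve.** For $t=(t_1,\dots,t_n)$ with distinct entries, define $M(t)$ by $M(t)_i=(t_i,t_i^2,\dots,t_i^m)$. Vandermonde's formula shows that $M(t)\in E$ and
$$\lambda_J(M(t))=\frac{(t_3-t_1)(t_4-t_2)}{(t_4-t_1)(t_3-t_2)}\qquad\text{for every }J.$$
Taking $(t_1,t_2,t_3,t_4)=(0,-2,1,4)$ gives a point of $E$ at which **every $\lambda_J$ equals $1/2$**.

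## 3. Proof of Theorem A

For an $(m+1)$-set $I$ of indices, listed in increasing order, let $d_I$ be the polynomial $[I]$ on $\mathbb C^{mn}$. Subtracting one of its points from the others turns $d_I$ into a generic $m\times m$ determinant, so it is irreducible. Different $d_I$ involve different sets of points, so no two are proportional. The space $E$ is the complement of their zero sets.

**Lemma 1.** *Every holomorphic $u:E\to\mathbb C\setminus\{0,1\}$ has the form $c\prod_I d_I^{a_I}$, with $c\in\mathbb C^*$ and $a_I\in\mathbb Z$.*

*Proof.* The group $H_1(E;\mathbb Z)$ is generated by meridians, one around each irreducible hypersurface $d_I=0$ (see [D, Ch. 4, §1]). Let $a_I$ be the winding number of $u$ along the meridian of $d_I=0$. Then $u/\prod d_I^{a_I}$ has winding number zero along every loop, so
$$u=e^{\psi}\prod_I d_I^{a_I}\tag{3}$$
with $\psi$ holomorphic on $E$.

Let $L\cong\mathbb C$ be an affine line meeting $E$. The set $L\setminus E$ is finite, so $u$ is rational on $L$ by the great Picard theorem. Hence $e^\psi$ is rational on $L$. As it has a single-valued logarithm on $L\cap E$, it has no zero or pole in $L$, and is therefore constant on $L$. Any two points of $E$ lie on a line, so $e^\psi$ is constant. ∎

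**Lemma 2.** *A holomorphic function $u:E\to\mathbb C\setminus\{0,1\}$ satisfying (2) equals $\lambda_J$ for a unique $J$.*

*Proof.* Write $u$ as in Lemma 1. By (2) and unique factorization,
$$a_{(12)I}=a_{(34)I}=-a_I.$$
So $a_I=0$ unless $I$ contains exactly one of $1,2$ and exactly one of $3,4$. The remaining exponents satisfy $a_{J13}=a_{J24}=-a_{J14}=-a_{J23}$. Call this common value $b_J$. Then
$$u=c\prod_J\lambda_J^{\,b_J},$$
where $J$ runs over the $(m-1)$-subsets of $\{5,\dots,n\}$. Here $c=\pm1$, because $u\circ(12)=1/u$. Applying $(23)$ gives
$$1-c\prod_J\lambda_J^{\,b_J}=c\prod_J(1-\lambda_J)^{b_J}.\tag{4}$$

By (1), the irreducible polynomial $[J12]$ occurs on the right with exponent exactly $b_J$. It does not divide the denominator on the left. Hence every $b_J\ge0$.

Now evaluate (4) at a point where every $\lambda_J$ is $1/2$. With $N=\sum b_J$, we get $c=2^{N-1}$. So $c=1$ and $N=1$, which means that $u$ is one of the $\lambda_J$. These functions are distinct by unique factorization. ∎

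Let $f$ be holomorphic and strictly equivariant, with automorphism $\alpha$.

**Step 1: we may assume that $f$ commutes with $S_n$.** If $\alpha$ is conjugation by $\sigma$, replace $f$ by $\sigma^{-1}f$. Otherwise $n=6$, and $\theta=\alpha^{-1}((12))$ is a product of three disjoint transpositions [R, Ch. 7]. We show that this cannot happen.

Choose distinct $t_1,\dots,t_6$ with $t_{\theta(j)}=-t_j$, and put $y=f(M(t))$. Then $f(M(-t))=f(\theta M(t))=(12)y$. For any cross ratio $\lambda$, the entire function $z\mapsto\lambda(f(M(e^zt)))$ omits $0$ and $1$, so it is constant. Hence $\lambda(y)=\lambda((12)y)$. In particular, each $\lambda(J;1,2,r,s)(y)$ equals its own inverse. It is not $1$, so it is $-1$.

Choose a set $K$ of $m-2$ indices greater than $5$, and put $\rho_{rs}=\rho_{sr}=[Krs1]/[Krs2]$, computed with fixed lifts of $y$. Whenever $\{j,r,s\}=\{3,4,5\}$,
$$\rho_{jr}/\rho_{js}=\lambda(K\cup\{j\};1,2,r,s)(y)=-1.$$
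But the three nonzero numbers $\rho_{34},\rho_{35},\rho_{45}$ cannot be pairwise opposite.

**Step 2: $f$ preserves all cross ratios.** Fix an $(m-1)$-set $J\subset\{5,\dots,n\}$, and let $J^c$ be its complement in $\{5,\dots,n\}$. Since $f$ commutes with $S_n$, the function $\lambda_J\circ f$ satisfies (2). By Lemma 2,
$$\lambda_J\circ f=\lambda_{J'}$$
for a unique $J'$. This holds on $E$, and hence on $\mathcal E(X)$ by continuity.

Every permutation of $\{5,\dots,n\}$ that preserves $J$ fixes $\lambda_J\circ f$, and so preserves $J'$. Thus $J'$ is a union of some of the sets $J$ and $J^c$. Since $|J'|=|J|$, we have $J'=J$ or $J'=J^c$. The second case requires $n-4=2(m-1)$, that is, $n=2m+2$. Therefore $\lambda_J\circ f=\lambda_J$. By equivariance, $\lambda\circ f=\lambda$ for every cross ratio $\lambda$.

**Step 3: conclusion.** By (b), $f(q)=\tau(q)q$ for the holomorphic map $\tau(q)=\gamma(f(q))^{-1}\gamma(q)$. For $\theta\in S_n$,
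$$\tau(\theta q)\,\theta q=f(\theta q)=\theta f(q)=\tau(q)\,\theta q .$$
Since $G$ acts freely, $\tau(\theta q)=\tau(q)$. This proves Theorem A. ∎

## 4. Beyond Feler's theorem: proof of Theorem B

### 4.1 The exceptional possibility

Let $k=m+1$ and $n=2k$. Configurations $q,q^*\in P$ are *associated*, or Gale dual, if they have lifts $v_i,w_i\in\mathbb C^k$ with $\sum_i v_iw_i^{\mathsf T}=0$ (see [EP]). This says that the row spaces of the two $k\times2k$ matrices are orthogonal complements. Their maximal minors are then related by the classical identity
$$[I]_w=\kappa\operatorname{sgn}(I,I')\,[I']_v\tag{5}$$
for complementary ordered $k$-tuples $I,I'$, with $\kappa\ne0$ independent of $I,I'$. Hence every $q\in P$ has an associated $q^*\in P$, unique up to $G$, and $\lambda_J(q^*)=\lambda_{J^c}(q)$.

The hypothesis $n\ne2m+2$ was used only to exclude $J'=J^c$ in Step 2. If $J'=J^c$, equivariance shows that $f(q)$ and $q^*$ have the same cross ratios. So for every $n\ge m+3$, after Step 1, one of the following holds:

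- **(i)** $f(q)=\tau(q)q$, with $\tau$ holomorphic and $S_n$-invariant;
- **(ii)** $n=2m+2$, and $f(q)$ is associated with $q$ for every $q$.

### 4.2 Projective space: (ii) is impossible

We use a characteristic class obstruction of the kind familiar from Borsuk–Ulam theorems.

Assume (ii). For $q\in P$, define $\phi_q:G\to G$ by $f(gq)=\phi_q(g)f(q)$. By (b), it is continuous in $(q,g)$. Since $\mathrm{SL}_k=\mathrm{SL}_k(\mathbb C)$ is simply connected, $\phi_q$ lifts uniquely to $\Phi_q:\mathrm{SL}_k\to\mathrm{SL}_k$ with $\Phi_q(1)=1$. As $P$ is connected, these maps are homotopic. So they all act on $H^3(\mathrm{SL}_k;\mathbb Z)=\mathbb Z$ by the same integer $\delta$.

Let $p$ be a prime not dividing $k$. Suppose that $\theta q=Aq$ and $\theta f(q)=Bf(q)$, where $\theta\in S_n$, $A,B\in\mathrm{SL}_k$ and $A^p=B^p=1$. Then
$$f(gAq)=\theta f(gq)=\phi_q(g)Bf(q).$$
Thus $\Phi_q(gA)=\omega\,\Phi_q(g)B$ for a constant $\omega$ with $\omega^k=1$. Iterating $p$ times gives $\omega^p=1$, so $\omega=1$.

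Therefore $\Phi_q$ induces a fibre-preserving map between the principal $\mathrm{SL}_k$-bundles that $A$ and $B$ define over the classifying space of $\mathbb Z/p$. In any principal $\mathrm{SL}_k$-bundle, the standard generator of $H^3(\mathrm{SL}_k;\mathbb Z)$ transgresses to the second Chern class [B]. Naturality of transgression gives
$$c_2(B)=\delta\,c_2(A)\quad\text{in }H^4(\mathbb Z/p;\mathbb Z)\cong\mathbb F_p.\tag{6}$$

To compute these classes, put $\zeta=e^{2\pi i/p}$. For a finite list $Z=(z_i)$ in $\mathbb F_p$, put
$$\nu(Z)=\sum_{i<j}(z_i-z_j)^2=|Z|\sum z_i^2-\Big(\sum z_i\Big)^2.$$
This is unchanged if $Z$ is translated or negated. If $A\in\mathrm{SL}_k$ has eigenvalues $\zeta^{z_i}$, then $\sum z_i=0$ and $c_2(A)=\sum_{i<j}z_iz_j$. Hence $\nu(Z)=-2k\,c_2(A)$.

We now construct two configurations for which (6) cannot hold with the same $\delta$. Bertrand's postulate gives a prime strictly between $N$ and $2N-2$ for each integer $N>3$. Since $k\ge3$, we can choose $p$ with $k+1<p<2k$. Put $h=p-k$, so that $2\le h\le k-1$.

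Let $S=\{1,\dots,k\}\subset\mathbb F_p$. For any $h$-set $U\subset S$, let $S'=\mathbb F_p\setminus U$. Then $|S'|=k$ and $|S\cap S'|=2k-p$. Define $q$ and $q^*$ by the following $2k$ vectors in $\mathbb C^S$ and $\mathbb C^{S'}$ respectively, where $e_t$ is a standard basis vector:
$$\begin{aligned}
q:&\quad(\zeta^{js})_{s\in S}\ \ (j\in\mathbb F_p),&&e_t\ \ (t\in S\cap S'),\\
q^*:&\quad(\zeta^{-js})_{s\in S'}\ \ (j\in\mathbb F_p),&&-p\,e_t\ \ (t\in S\cap S').
\end{aligned}$$
Chebotarev's theorem says that every minor of $(\zeta^{js})_{j,s\in\mathbb F_p}$ is nonzero (see [T]). So $q,q^*\in P$. They are associated, by orthogonality of characters, and therefore $f(q)\in Gq^*$.

The matrices $\operatorname{diag}(\zeta^s)_{s\in S}$ and $\operatorname{diag}(\zeta^{-s})_{s\in S'}$ induce the same $p$-cycle on $q$ and $q^*$. Rescale them by $p$-th roots of unity to have determinant $1$. Then (6) applies to the first and a conjugate of the second, and gives $\nu(S')=\delta\,\nu(S)$.

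Since $p\ge5$, the sums of $1$, $z$ and $z^2$ over $\mathbb F_p$ all vanish, so $\nu(S')=\nu(U)$. Thus $\nu(U)$ is independent of $U$. But
$$\nu(\{1,\dots,h-1,h+1\})-\nu(\{1,\dots,h\})=h^2-1\ne0\quad\text{in }\mathbb F_p.$$
This contradiction proves Theorem B for $\mathbb{CP}^m$.

### 4.3 Affine space

We need the following classical extension of Picard's theorem.

**Borel's lemma.** *Linearly independent, zero-free holomorphic functions $u_1,\dots,u_r$ on a punctured disc with $\sum u_i=1$ are meromorphic at the puncture.*

We recall the standard proof. Put the puncture at $\infty$, and let $T(R)$ be the largest of the Nevanlinna characteristics of the $u_i$. The lemma on the logarithmic derivative (see [N] for the punctured disc) bounds the characteristic of each $u_i^{(j)}/u_i$ by $O(\log^+T(R)+\log R)$, for $R$ outside a set of finite measure. Differentiate $\sum u_i=1$ up to $r-1$ times. Since the Wronskian is not identically zero, Cramer's rule expresses each $u_i$ rationally in these quotients. So $T(R)=O(\log R)$ outside the exceptional set, which rules out an essential singularity.

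Now let $X=\mathbb C^m$. We attach nonzero weights $c_1,\dots,c_n$ to each $q\in E$, up to a common factor.

- In case (i), let $\ell_q$ be the first row of a matrix for $\tau(q)$, and put $c_i=\ell_q(\hat q_i)$. These are nonzero because $f(q)\in E$. Cramer's rule gives $\sum_{i=1}^{m+2}(-1)^i\,d_{\{1,\dots,m+2\}\setminus\{i\}}\,c_i=0$.
- In case (ii), define the weights by $\sum c_i\,\hat q_i\,\hat y_i^{\mathsf T}=0$, where $y=f(q)$. The top left entry gives $\sum c_i=0$. Applying (5) to $w_i=c_i\hat y_i$ and two tuples differing in one index expresses $c_i/c_j$ as a quotient of products of minors of $q$ and $y$.

In both cases, the ratios $u_{ij}=c_i/c_j$ are well-defined, zero-free holomorphic functions on $E$. The group $S_n$ permutes them according to their indices. Write $u_{ij}$ in the form (3), with exponent $\psi_{ij}$; that step used only the absence of zeros.

*The $\psi_{ij}$ are constant.* Divide the linear relation above by $c_1$, and restrict it to a line $L$ meeting $E$. Take a minimal linearly dependent family among its terms and divide by one member. Borel's lemma, applied at every puncture, shows that some $u_{ij}$ with $i\ne j$ is rational on $L$. As in Lemma 1, $\psi_{ij}$ is then constant on $L\cap E$.

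Hence $\prod_{i\ne j}d\psi_{ij}$ vanishes identically as a holomorphic function on the tangent bundle of $E$. That bundle is connected, so one $\psi_{ij}$ is constant. By symmetry, all are.

*The form of the weights.* The function $u_{12}$ is inverted by $(12)$ and fixed by all permutations of $3,\dots,n$. Comparing exponents gives
$$u_{12}=\mathrm{const}\cdot\prod_H\big([H1]/[H2]\big)^a$$
for one integer $a$, where $H$ runs over the $m$-subsets of $\{3,\dots,n\}$. Put $D_i=\prod_{j\ne i}(t_i-t_j)$. Vandermonde's formula and symmetry give, for $i\ne j$,
$$u_{ij}(M(t))=\varepsilon\,(D_i/D_j)^b,\qquad b=a\binom{n-3}{m-1}.$$
The constant $\varepsilon$ equals $1$, because $u_{12}u_{23}=u_{13}$.

In case (ii) it follows that $\sum D_i^{\,b}\equiv0$. In case (i), the $c_i$ are the values at $t_i$ of a polynomial of degree at most $m<n-1$. Lagrange interpolation gives $\sum c_i/D_i=0$, so $\sum D_i^{\,b-1}\equiv0$.

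*The identity $\sum D_i^{\,r}\equiv0$ forces $r=-1$.* Clearly $r\ne0$. If $r>0$, the first term has larger degree in $t_1$ than all the others, which is impossible. If $r<0$, put $Q(x)=\prod_{j\ge3}(x-t_j)$. Then
$$D_1^r+D_2^r=(t_1-t_2)^r\big(Q(t_1)^r+(-1)^rQ(t_2)^r\big)$$
must be regular at a general point of $t_1=t_2$, since the other terms are. The last factor has nonzero $t_1$-derivative there, so it vanishes to order at most one. Hence $r=-1$.

In case (ii) we obtain $b=-1$. This is impossible, because $b$ is divisible by $\binom{2m-1}{m-1}\ge3$.

In case (i) we obtain $b=0$, so $a=0$ and every $u_{ij}=1$. The affine function $x\mapsto\ell_q(1,x)$ therefore takes the same value at all the $q_i$, and so it is constant. This says that $\tau(q)$ is an affine transformation. Theorem B is proved. ∎
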